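\documentclass[11pt]{article}

\usepackage[a4paper,top=3cm,bottom=3cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rw}{Related works}
\newtheorem*{plan}{Plan of the paper}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\D}{\mathrm{D}^b}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\tH}{\tilde{H}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ob}{ob}

\title{\textbf{The Hasse principle for derived equivalences of K3 surfaces}}
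\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over every number field we construct two K3 surfaces which are isomorphic over all completions, but are not derived equivalent. In geometric Picard number at most three we determine exactly when derived equivalence satisfies the Hasse principle: it fails only in Picard number two, over the fields in which Wang's counterexample for eighth powers occurs. In arbitrary Picard number, we prove that the K3 surfaces which are everywhere locally derived equivalent to a given one form at most $C$ derived equivalence classes, for an absolute constant $C$. No such bound exists for isomorphism classes.
\end{abstract}

\section{Introduction}

Two smooth projective varieties $X$ and $Y$ over a field $K$ are \emph{derived equivalent}, or \emph{Fourier--Mukai partners}, if there is a $K$-linear exact equivalence $\D(X)\cong\D(Y)$ between their bounded derived categories of coherent sheaves. By the work of Mukai and Orlov, two complex projective K3 surfaces are derived equivalent precisely when their transcendental lattices are Hodge isometric (see \cite{Muk}, \cite{Or}). The partners of a given surface then arise from the different ways of gluing the transcendental lattice to a N\'eron--Severi lattice, and Oguiso used this description to show that their number can be arbitrarily large (see \cite{Og}).

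The arithmetic study of derived equivalent K3 surfaces was undertaken by Hassett and Tschinkel in \cite{HT}. They investigated finite, real and local fields, with a view to local-global questions on rational points. Here we ask whether derived equivalence is itself a local condition.

Let $k$ be a number field. We say that $X$ and $Y$ are \textbf{locally derived equivalent} if $X_{k_v}$ and $Y_{k_v}$ are derived equivalent for every place $v$ of $k$. Following Mazur \cite{Maz}, we call them \textbf{companions} if $X_{k_v}\cong Y_{k_v}$ for every $v$. The \emph{Hasse principle for derived equivalence} holds in a class of varieties over $k$ if any two locally derived equivalent members of the class are derived equivalent over $k$. For curves of genus one, it follows from \cite{AKW} that each nonzero element of a Tate--Shafarevich group violates this principle. To our knowledge, the case of K3 surfaces has remained open.

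Our first result is that the principle fails, even for companions. The Picard number always means the geometric one.

\begin{thm}\label{thm:fail}
Let $k$ be a number field.
\begin{enumerate}
\item There are K3 surfaces $X$ and $Y$ over $k$, of Picard number $5$, which are companions and are not derived equivalent over $k$.
\item Over some finite extension of $k$, there is such a pair of Picard number $4$.
\end{enumerate}
\end{thm}

For smaller Picard number we give a complete answer. We say that $k$ is \emph{of Wang type} if
\begin{equation}\tag{\textbf{w}}
\text{none of } -1,\,2,\,-2 \text{ is a square in } k, \text{ but in every completion of } k \text{ one of them is a square.}
\end{equation}
Equivalently, $16$ is an eighth power in every completion of $k$, but not in $k$ (compare \cite{Wang}). For instance, $\Q(\sqrt7)$ is of Wang type and $\Q$ is not.

\begin{thm}\label{thm:small}
Let $k$ be a number field. The Hasse principle for derived equivalence holds for K3 surfaces over $k$ of Picard number $1$ or $3$. It holds for K3 surfaces over $k$ of Picard number $2$ if and only if $k$ is not of Wang type.
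\end{thm}

Thus the least Picard number of a counterexample over $\Q$ is $4$ or $5$. We do not know which of the two values is correct.

The next theorem measures the failure in general. The bound depends neither on the field, nor on the degree of a polarization, nor on the N\'eron--Severi lattice.

\begin{thm}\label{thm:bound}
There is an absolute constant $C$ with the following property. Let $X$ be a K3 surface over a number field $k$. Then the K3 surfaces over $k$ which are derived equivalent to $X$ over all but finitely many completions form at most $C$ derived equivalence classes over $k$.
\end{thm}

This uniformity is a feature of derived categories: it is false for the surfaces themselves.

\begin{thm}\label{thm:many}
For every $n\geq1$ there are a number field $k$ and $2^n$ pairwise non-isomorphic K3 surfaces over $k$, of Picard number $7$, any two of which are companions and are derived equivalent over $k$.
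\end{thm}

The proofs compare the gluing data seen by the whole Galois group with those seen by its cyclic subgroups. The derived category over $k$ is determined by the orthogonal complement of the Galois-invariant divisor classes (Proposition \ref{prop:crit}). Over a completion there can be more invariant classes, and so more isometries are available to undo a change of gluing. This produces examples. On the other hand, the part of the N\'eron--Severi lattice which matters for the derived category is definite, and its rigidity gives Theorems \ref{thm:small} and \ref{thm:bound}.

\begin{rw}
The behaviour of rational points under derived equivalence is studied in \cite{HT}, \cite{HT2}, \cite{ADPZ} and \cite{AAFH}. In \cite{HT}, Section 1.4, a geometric equivalence which is Galois-equivariant on cohomology is used to realize one surface as a coarse moduli space of sheaves on the other. The proof of Proposition \ref{prop:crit} follows this method and adds the descent of the universal sheaf. That discriminant groups can obstruct equivariant isometries of Mukai lattices was observed for involutions in \cite{HT2}, Section 2.2. The sign changes at the primes dividing the degree, which we use for Theorem \ref{thm:many}, are those underlying the counting formulas of \cite{Og} and \cite{HLOY}.
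\end{rw}

\begin{plan}
Section 2 collects the results on lattices and K3 surfaces that we need, together with a criterion for derived equivalence over $k$. Section 3 gives equations for the counterexamples of Picard numbers $5$ and $2$. In Section 4 we construct companions by changing the gluing, and we prove Theorem \ref{thm:fail}(2) and Theorem \ref{thm:many}. Theorems \ref{thm:small} and \ref{thm:bound} are proved in Section 5.
\end{plan}

\begin{notation}
We fix $k\subset\bar k\subset\C$ and set $\Gamma=\Gal(\bar k/k)$ and $\bar X=X_{\bar k}$. A decomposition group at a place $v$ is denoted by $\Gamma_v$. The hyperbolic plane is $U$. For an even lattice $L$ we write $A_L=L^\vee/L$, and $\bar g\in\Or(A_L)$ is the isometry induced by $g\in\Or(L)$. If $L$ is hyperbolic, then $\Or^+(L)$ is the subgroup preserving each half of the positive cone.
\end{notation}

\section{Review of the tools and notation}

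\subsection{Gluing of lattices}

Let $L$ be a primitive nondegenerate sublattice of an even unimodular lattice, with orthogonal complement $T$. Then $A_L$ and $A_T$ are canonically identified. A pair of isometries of $L$ and $T$ extends to the ambient lattice if and only if they induce the same map on this group (see \cite{Ni}, Corollary 1.5.2 and Proposition 1.6.1).

\begin{thm}[\cite{Ni}, Theorems 1.14.2 and 1.14.4]\label{thm:nik}
If an even lattice $L$ contains $U$, then $\Or(L)\to\Or(A_L)$ is surjective. If two primitive nondegenerate sublattices of an even unimodular lattice have orthogonal complements containing $U$, then every isometry between them extends to the ambient lattice.
\end{thm}

We also use strong approximation in the following form.

\begin{thm}[\cite{OM}, 104:4]\label{thm:sa}
Let $L$ be an indefinite lattice of rank at least $3$. For $p$ in a finite set of primes, let $\sigma_p\in\mathrm{SO}(L\otimes\Z_p)$ have trivial spinor norm. Then there is $\sigma\in\mathrm{SO}(L)$ of trivial spinor norm which is arbitrarily close to each $\sigma_p$.
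\end{thm}

\subsection{K3 surfaces over number fields}

Let $X$ be a K3 surface over $k$. We set $H^2(X)=H^2(X(\C),\Z(1))$ and we denote by $\tH(X)=\Z\oplus H^2(X)\oplus\Z$ the Mukai lattice, with $(r,c,s)^2=c^2-2rs$. Let
\[
\NS(X)=\Pic(\bar X),\qquad T(X)=\NS(X)^\perp\subset H^2(X),\qquad N(X)=\Z\oplus\NS(X)\oplus\Z .
\]
Through \'etale cohomology, $\Gamma$ acts by isometries on $\tH(X)\otimes\hat\Z$, trivially on the two outer summands. It preserves $N(X)$ and acts on it through a finite quotient. A Hodge isometry between lattices of this kind is called \emph{equivariant} if it commutes with $\Gamma$ after tensoring with $\hat\Z$.

The following lattice will play the role that $T(X)$ has over $\C$:
\[
P(X):=(\NS(X)^\Gamma)^\perp\subset H^2(X).
\]
It is also the orthogonal complement of $N(X)^\Gamma=U\oplus\NS(X)^\Gamma$ in $\tH(X)$.

We write $I(X,Y)$ for the set of Hodge isometries $T(X)\to T(Y)$, and $\mu(X)=I(X,X)$. The action on the holomorphic $2$-form embeds $\mu(X)$ in the group of roots of unity. If its order is $n$, then $\varphi(n)$ divides $\rk T(X)$; in particular, $\mu(X)=\{\pm1\}$ when the Picard number is odd (see \cite{Huy}, Section 3.3).

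Hodge classes on products of K3 surfaces are absolute Hodge (see \cite{DMOS}, Chapter II, 6.26, and \cite{An}). Consequently, $\Gamma$ acts on $I(X,Y)$ by $t\mapsto\gamma t\gamma^{-1}$, through a finite quotient, and the embedding $\mu(X)\subset\bar k^\times$ is $\Gamma$-equivariant. When it is not empty, $I(X,Y)$ is a torsor under $\mu(X)$, compatibly with the Galois actions.

By the Torelli theorem, isomorphisms $\bar X\to\bar Y$ correspond bijectively to Hodge isometries $H^2(X)\to H^2(Y)$ preserving the ample cones. An isomorphism is therefore fixed by $\gamma\in\Gamma$ if and only if the corresponding isometry commutes with $\gamma$.

\begin{lemma}\label{lem:torelli}
If there is an equivariant Hodge isometry $\phi\colon H^2(X)\to H^2(Y)$, then $X\cong Y$ over $k$.
\end{lemma}
\begin{proof}
Let $W$ be the group generated by $-1$ and the reflections in the $(-2)$-classes of $\NS(Y)$. There is a unique $w\in W$ such that $w\phi$ preserves the ample cones. The group $\Gamma$ normalizes $W$ and preserves these cones, so $w$ commutes with $\Gamma$ by uniqueness. The isomorphism corresponding to $w\phi$ is then defined over $k$.
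\end{proof}

Finally, we recall that a projective complex K3 surface with a nontrivial symplectic automorphism of finite order has Picard number at least $9$ (see \cite{Ni2} or \cite{Huy}, Section 15.1).

\subsection{Specialization}

The next statement goes back to Serre, Terasoma and Andr\'e (see \cite{Se}, Section 10.6, \cite{Te}, and \cite{An}, Section 5). We recall the argument.

\begin{prop}\label{prop:spec}
Let $\mathcal X\to B$ be a smooth projective family of K3 surfaces over a smooth geometrically connected $k$-variety. There is a closed point $b\in B$ such that:
\begin{itemize}
\item $\NS(\mathcal X_b)$ and $\mu(\mathcal X_b)$ are those of a very general complex fibre;
\item the Galois group of $k(b)$ and $\pi_1(B)$ have the same image in $\Or(\NS(\mathcal X_b))$.
\end{itemize}
If $B$ is open in an affine space, then $b$ can be chosen $k$-rational.
\end{prop}
\begin{proof}
Let $\Pi$ be the image of $\pi_1(B)$ in its representation on $H^2(-,\Z_\ell(1))$ of a geometric fibre. It is a compact $\ell$-adic Lie group, so its Frattini subgroup is open. After shrinking, $B$ is finite \'etale over an open subset of an affine space. Hilbert's irreducibility theorem gives a closed point $b$ whose Galois group surjects onto the Frattini quotient of $\Pi$, and hence onto $\Pi$. If $B$ is itself open in an affine space, this point is rational.

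A divisor class on $\bar{\mathcal X}_b$, or an element of $\mu(\mathcal X_b)$, has a finite Galois orbit. It is therefore fixed by a subgroup of finite index of the geometric monodromy group. By the theorem of the fixed part (\cite{De}, Section 4.1), it remains a Hodge class under parallel transport to every fibre.
\end{proof}

\subsection{Derived equivalences over $k$ and over its completions}

Every exact $k$-linear equivalence has a Fourier--Mukai kernel defined over $k$ (see \cite{Or}), and so induces an equivariant Hodge isometry of Mukai lattices. We will need the converse.

\begin{prop}\label{prop:crit}
For K3 surfaces $X$ and $Y$ over $k$, the following are equivalent:
\begin{enumerate}
\item $X$ and $Y$ are derived equivalent over $k$;
\item there is an equivariant Hodge isometry $\tH(Y)\cong\tH(X)$;
\item there is an equivariant Hodge isometry $P(Y)\cong P(X)$.
\end{enumerate}
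\end{prop}
\begin{proof}
We have seen that (1) implies (2), and (2) implies (3) by restriction. An isometry as in (3) extends to the Mukai lattices by Theorem \ref{thm:nik}. The extension is an equivariant Hodge isometry, because the orthogonal complements consist of invariant algebraic classes. It remains to deduce (1) from an isometry $\psi\colon\tH(Y)\to\tH(X)$ as in (2).

\medskip\noindent\textbf{Step 1: the moduli space.} Set $\mathsf v=\psi(0,0,1)=(r,c,s)\in N(X)^\Gamma$. Multiplication by $\exp(\ell)$ for $\ell\in\NS(X)^\Gamma$, the exchange of the two outer summands, and $-1$ are equivariant Hodge isometries of $\tH(X)$. Composing $\psi$ with them, we may assume $r>0$.

The invariant class $\psi(-1,0,0)$ pairs to $1$ with $\mathsf v$, so $\gcd(r,s,\ell\cdot c)=1$ for some $\ell\in\NS(X)^\Gamma$. Let $H_0$ be an ample class on $X$ and set $H=\ell+mrH_0$ with $m\gg0$. Then $H$ is ample and invariant, and $\gcd(r,s,H\cdot c)=1$.

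Let $M$ be the moduli space over $k$ of $H$-semistable sheaves with Mukai vector $\mathsf v$. Since $\mathsf v$ is isotropic, $r>0$ and the above gcd is $1$, all these sheaves are stable, $M$ is a K3 surface, and there is a universal sheaf $E$ on $\bar X\times\bar M$ which induces an equivalence $\D(\bar M)\cong\D(\bar X)$ (see \cite{Muk}, \cite{Or}, and \cite{Huy}, Chapters 10 and 16). The sheaf $E$ is simple and is unique up to tensoring with a line bundle from $\bar M$.

\medskip\noindent\textbf{Step 2: an invariant universal sheaf.} Let $p,q$ be the projections to $\bar X,\bar M$. For $w\in K_0(\bar X)$ set
\[
\lambda(E,w)=\det Rq_*(E\otimes p^*w)\in\Pic(\bar M),\qquad \chi(w)=\chi(E|_{\bar X\times\{\mathrm{pt}\}}\otimes w).
\]
By Riemann--Roch, $\lambda(E,w)$ depends only on $E$ and the cohomological Chern character of $w$. Moreover, $\lambda(E\otimes q^*L,w)=\lambda(E,w)\otimes L^{\chi(w)}$. The values of $\chi$ on the class of a point, on $\mathcal O$ and on $\mathcal O(H)$ are
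\begin{equation}\label{eq:weights}
r,\qquad r+s,\qquad r+s+H\cdot c+rH^2/2,
\end{equation}
and their gcd is $1$. Choose an integral combination $w$ of these three classes with $\chi(w)=1$. Up to isomorphism, there is exactly one universal sheaf $E$ for which $\lambda(E,w)$ is trivial. Since the Chern character of $w$ is invariant, this sheaf is isomorphic to all its Galois conjugates.

\medskip\noindent\textbf{Step 3: descent.} Let $F$ be a simple sheaf on $\bar X\times\bar M$ which is isomorphic to its conjugates. A choice of such isomorphisms defines a scalar $2$-cocycle, whose class $\ob(F)\in\Br(k)$ vanishes if and only if $F$ descends to $k$. Tensoring with an invariant line bundle $L$ adds $\ob(L)$. Let $\mathcal B\subset\Br(k)$ be the subgroup of the classes of invariant line bundles, and set $a=\ob(E)$.

A scalar $t$ acts on the determinant of a perfect complex of rank $j$ by $t^j$. Hence $\ob(\det E)=ra$, and for $L=\mathcal O$ or $\mathcal O(H)$ we have
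\[
\ob(q^*\lambda(E,L))=\chi(L)\,\bigl(a+\ob(p^*L)\bigr).
\]
So the three integers in \eqref{eq:weights} kill $a$ modulo $\mathcal B$, and therefore $a\in\mathcal B$. As $\Pic(\bar X\times\bar M)=\Pic(\bar X)\oplus\Pic(\bar M)$, there are invariant line bundles $L$ and $L'$ such that $E\otimes p^*L\otimes q^*L'$ descends to $X\times M$. The descended sheaf induces an equivalence $\D(M)\cong\D(X)$, since this can be checked over $\bar k$ (see \cite{Or2}, Lemma 2.12).

Let $\phi\colon\tH(M)\to\tH(X)$ be the induced equivariant Hodge isometry. Then $\psi^{-1}\circ\exp(-c_1(L))\circ\phi$ sends $(0,0,1)$ to $(0,0,1)$. On $(0,0,1)^\perp/\Z(0,0,1)$ it induces an equivariant Hodge isometry $H^2(M)\cong H^2(Y)$. By Lemma \ref{lem:torelli}, $M\cong Y$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $X$ and $Y$ be K3 surfaces over $k$.
\begin{enumerate}
\item If they are derived equivalent over $k_v$, then some Hodge isometry $\tH(X)\to\tH(Y)$ commutes with $\Gamma_v$.
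\item Suppose this holds for all but finitely many $v$. Then for every $\gamma\in\Gamma$ some Hodge isometry $\tH(X)\to\tH(Y)$ commutes with $\gamma$. In particular, every $\gamma$ has a fixed point in $I(X,Y)$, and the representations $\NS(X)_\Q$ and $\NS(Y)_\Q$ are isomorphic.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), extend the inclusion $\bar k\subset\C$ to a field isomorphism $\overline{k_v}\cong\C$. The kernel of the equivalence then induces a Hodge isometry, and its \'etale cycle class is $\Gamma_v$-invariant.

For (2), note that $\Gamma$ acts on $N(X)$, $N(Y)$ and $I(X,Y)$ through a common finite quotient. Whether a Hodge isometry commutes with $\gamma$ depends only on the image of $\gamma$ in this quotient. By Chebotarev's theorem, this image lies in the image of a decomposition group at infinitely many places, so (1) applies. The two representations are isomorphic because they have the same character.
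\end{proof}

\section{The counterexamples (explicit equations)}

In this section we prove Theorem \ref{thm:fail}(1) and the negative part of Theorem \ref{thm:small}. In both cases the surfaces are double covers of a smooth quadric, branched along a smooth curve of bidegree $(4,4)$. A complex K3 surface has at most countably many such presentations, up to automorphisms of the quadric. Hence a family of these K3 surfaces has as many moduli as the family of branch curves has modulo automorphisms of the quadric.

\subsection{Picard number five: proof of Theorem \ref{thm:fail}(1)}

Choose distinct prime numbers $a,b\equiv1\pmod 8$, unramified in $k$, such that $a$ is a square modulo $b$. Then $k(\sqrt a,\sqrt b)$ has degree $4$ over $k$. By quadratic reciprocity and the multiplicativity of the Legendre symbol, in every completion of $\Q$ one of
\[
c_1=a,\qquad c_2=b,\qquad c_3=ab
\]
is a square. The same then holds in every completion of $k$.

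Set $(x_1,x_2,x_3)=(0,1,-1)$ and let $l_i(x)$ be the quadratic polynomials with $l_i(x_j)=\delta_{ij}$. Consider
\[
F(x,t)=\sum_{i=1}^3c_i\,l_i(x)f_i(t)^2+x(x^2-1)\bigl(g_0(t)+xg_1(t)\bigr),
\]
where $\deg f_i\leq2$ and $\deg g_j\leq4$. We regard $F$ as a form of bidegree $(4,4)$ on $\p^1\times\p^1$. The coefficients of the $f_i$ and $g_j$ range over $\mathbb A^{19}$.

The general curve $F=0$ is smooth. Indeed, for fixed nonzero $f_i$, Bertini's theorem applies away from the points $x=x_i$, $f_i(t)=0$, and at these points $\partial F/\partial x\neq0$ for general $g_j$. We obtain a family of K3 surfaces
\[
Y\colon\quad w^2=F(x,t).
\]

Let $e$ and $f$ be the fibre classes of the projections to the $x$-line and to the $t$-line, so that $e^2=f^2=0$ and $e\cdot f=2$. The curve
\[
S_i\colon\quad x=x_i,\quad w=\sqrt{c_i}\,f_i(t)
\]
is a section of the projection $\pi$ to the $t$-line. It is defined over $k(\sqrt{c_i})$, and its conjugate has class $e-S_i$. The classes $\delta_i=2S_i-e$ have square $-8$, and $\Gamma$ acts on them through three distinct nontrivial characters. Thus $e,f,\delta_1,\delta_2,\delta_3$ are linearly independent.

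\begin{lemma}
There is a member $Y$ of the family, defined over $k$, of Picard number $5$.
\end{lemma}
\begin{proof}
Over $\C$, the form $F$ determines the $19$ parameters up to finitely many choices. For a smooth curve $F=0$, there are only finitely many $x$ such that $F(x,\cdot)$ is a square. Hence the elements of $\mathbb G_m\times\mathrm{SL}_2\times\mathrm{SL}_2$ which carry $F$ to a form of the family act on the $x$-line in only finitely many ways, and they form a set of dimension at most $4$. So the family has at least $15$ moduli.

Projective K3 surfaces of Picard number at least $6$ form countably many families of dimension at most $14$. The very general member therefore has Picard number $5$, and we conclude by Proposition \ref{prop:spec}.
\end{proof}

Fix such a surface $Y$. Then $\NS(Y)^\Gamma$ has rank $2$, and its elements are of the form $\alpha e+\beta f$ with $2\alpha,2\beta\in\Z$. The classes $e$ and $f$ are primitive, being fibre classes of genus one fibrations on a K3 surface, and $(e+f)/2$ has odd square. Hence $\NS(Y)^\Gamma=\Z e\oplus\Z f$, and $|A_{P(Y)}|=4$.

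Let $X\to\p^1$ be the relatively minimal Jacobian fibration of $\pi$. Over any extension of $k$ over which $\pi$ has a section, the two generic fibres are isomorphic, and hence so are $X$ and $Y$. It follows that $X$ is a K3 surface. Since one of the $S_i$ is defined over each completion, $X$ and $Y$ are companions.

By Lemma \ref{lem:local}, the lattice $\NS(X)^\Gamma$ has rank $2$. It contains the hyperbolic plane spanned by a fibre and the zero section, so it is equal to it. Thus $P(X)$ is unimodular, while $P(Y)$ is not. By Proposition \ref{prop:crit}, $X$ and $Y$ are not derived equivalent. \qed

\subsection{Picard number two over a field of Wang type}

Let $Q\subset\p^3$ be the quadric $x_0^2+x_2^2+x_1x_3=0$. Give $x_j$ the weight $j\in\Z/4\Z$ and let $F$ be a quartic form of weight $1$, that is, a linear combination of
\[
x_0^3x_1,\quad x_0^2x_2x_3,\quad x_0x_1x_2^2,\quad x_2^3x_3,\quad x_0x_1^2x_3,\quad x_0x_3^3,\quad x_1^3x_2,\quad x_1x_2x_3^2 .
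\]
We consider the double covers of $Q$ given by
\[
X\colon\ w^2=F,\qquad\qquad Y\colon\ 2w^2=F .
\]

\begin{prop}\label{prop:wang}
Let $k$ be of Wang type. For a suitable $F$ defined over $k$, the surfaces $X$ and $Y$ are K3 surfaces of Picard number $2$ which are companions and are not derived equivalent over $k$.
\end{prop}
\begin{proof}
There are two quadratic monomials of weight $1$, so the forms $F$ cut out a linear system of dimension $5$ on $Q$. Its base points are the four points of $Q$ with $x_1=x_3=0$ or $x_0=x_2=0$. At each of them, one of $x_0^3x_1$, $x_1^3x_2$, $x_0x_3^3$ vanishes to order one on $Q$. By Bertini's theorem, the general $X$ is a K3 surface.

For every eighth root of unity $\zeta$, the formula
\[
\sigma_\zeta(x_j,w)=(\zeta^{2j}x_j,\zeta w)
\]
defines an automorphism of $\bar X$. If $\zeta$ is primitive, then $\sigma_\zeta^4$ is the covering involution, which acts as $-1$ on $T(X)$.

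Let $\sigma=\mathrm{diag}(1,i,-1,-i)\in\Aut(Q_\C)$. Its fixed space in $\mathfrak{so}_4\cong\wedge^2\C^4$ is a line, so its centralizer has dimension $1$. If $g\in\Aut(Q_\C)$ carries a smooth member $Z$ of the linear system to another member, then $g^{-1}\sigma g$ lies in the finite group $\Aut(Q_\C,Z)$. These $g$ therefore form a set of dimension $1$, and the family has $4$ moduli.

Let $T$ be the transcendental lattice of the very general member. The periods lie in the projectivization of an eigenspace of $\sigma_\zeta$ on $T_\C$, with $\zeta$ primitive, and this projective space has dimension $\rk T/4-1$. Hence $\rk T\geq20$. The two rulings of $Q$ give independent divisor classes, so the Picard number is $2$. By Proposition \ref{prop:spec}, we can choose $F$ over $k$ with the same property.

The order $n$ of $\mu(X)$ is divisible by $8$ and satisfies $\varphi(n)\mid20$, so $n=8$. It follows that the eight elements of $I(X,Y)$ are induced by the eight isomorphisms
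\[
\bar X\to\bar Y,\qquad (x_j,w)\mapsto\bigl(\zeta^{2j}x_j,\ \zeta w/\sqrt2\bigr),\qquad \zeta^8=1 .
\]
The Galois group permutes these maps as it permutes the numbers $\zeta/\sqrt2$, which are $\pm1/\sqrt2$, $\pm1/\sqrt{-2}$ and $(\pm1\pm\sqrt{-1})/2$. By condition (\textbf{w}), over each completion of $k$ one of these isomorphisms is defined, while $\Gamma$ has no fixed point in $I(X,Y)$. The claim follows from Proposition \ref{prop:crit}.
\end{proof}

\section{The counterexamples (change of gluing)}

We now construct companions which have the same Galois lattices $\NS$ and $T$, and differ only in the way these lattices are glued.

\subsection{Preliminary constructions}

Let $L$ be an even lattice of signature $(1,\rho-1)$ with $\rho\leq9$, and let $G\subset\Or^+(L)$ be a finite subgroup. We assume that
\begin{equation}\tag{\textbf{a}}
L \text{ has no vectors of square } -2,\text{ and the natural map } G\times\{\pm1\}\to\Or(A_L) \text{ is injective.}
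\end{equation}

\begin{lemma}\label{lem:real}
Every number field $k_0$ has a finite extension $k$ over which there is a K3 surface $X$ with the following properties: $\NS(X)\cong L$, $\mu(X)=\{\pm1\}$, the image of $\Gamma$ in $\Or(L)$ is $G$, and the image of every $\Gamma_v$ is cyclic.
\end{lemma}
\begin{proof}
Fix $h\in L^G$ with $h^2>0$. Let $\mathcal M$ be the stack over $\Q$ of K3 surfaces with a primitive isometric embedding $j$ of $L$ in the Picard scheme, such that $j(h)$ is ample. It is a Deligne--Mumford stack of finite type, as it is representable and of finite type over the stack of polarized K3 surfaces of degree $h^2$ (see \cite{Huy}, Chapter 5).

Since $\rho\leq9$, the lattice $L$ has a unique primitive embedding in the K3 lattice, and its orthogonal complement contains $U$ (see \cite{Ni}, Theorem 1.14.4 and Corollary 1.13.5). Consequently, $\mathcal M_\C$ is smooth and irreducible (see \cite{Do}, Sections 2, 3 and Proposition 5.6). Its very general point has $\NS=L$ and $\mu=\{\pm1\}$.

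The group $G$ acts on $\mathcal M$ by changing $j$. Suppose that an automorphism of a very general surface induces $g\in G$ on $L$. It acts on $T$ by a sign $\epsilon$, so $\bar g=\epsilon$. By (\textbf{a}), we have $g=1$ and $\epsilon=1$, so the automorphism is trivial. Thus $[\mathcal M/G]$ has trivial generic stabilizer, and it contains a dense open subscheme $B$ carrying a projective family of K3 surfaces.

The image of $\pi_1(B_{k_0})$ in $\Or(L)$ is contained in $G$ by construction. It equals $G$ because $\mathcal M_\C$ is irreducible. Proposition \ref{prop:spec} gives a surface $X$ over a finite extension $k$ of $k_0$ with all the required properties, except possibly the last.

Let $k'/k$ be the extension with group $G$ cut out by $\NS(X)$, and let $S$ be the set of finite places which ramify in it. Choose a monic polynomial over $k$ of degree $|G|$ which is close, at each place of $S$, to the minimal polynomial of a primitive element of $k'$, and which is Eisenstein at one finite place outside $S$. The field $k''$ it defines is totally ramified at that place, so it is linearly disjoint from $k'$. By Krasner's lemma, the places of $k''$ above $S$ split completely in $k'k''$. Hence $k'k''/k''$ has group $G$ and is unramified at all finite places, so its decomposition groups are cyclic. We replace $k$ by $k''$.
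\end{proof}

Fix $X$ as in Lemma \ref{lem:real}. We consider isometries $\tau\in\Or^+(L)$ such that
\begin{equation}\tag{\textbf{b}}
\text{for every } g\in G \text{ there is } \tau_g\in\Or^+(L) \text{ which commutes with } g \text{ and satisfies } \bar\tau_g=\bar\tau .
\end{equation}

\begin{prop}\label{prop:twist}
Every $\tau$ satisfying \emph{(\textbf{b})} determines a companion $X_\tau$ of $X$, with $X_{\mathrm{id}}=X$. Given two such isometries $\tau$ and $\tau'$:
\begin{enumerate}
\item $X_\tau\cong X_{\tau'}$ if and only if $\bar\tau'\bar\tau^{-1}$ is induced by an isometry of $L$ commuting with $G$;
\item $X_\tau$ and $X_{\tau'}$ are derived equivalent if and only if $\bar\tau'\bar\tau^{-1}$ is induced by an isometry of $U\oplus L$ commuting with $G$.
\end{enumerate}
\end{prop}
\begin{proof}
As $L$ has no $(-2)$-vectors, the ample cone of $\bar X$ is the positive cone. By the Torelli theorem, the group of symplectic automorphisms of $\bar X$ is
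\[
\mathcal K=\ker\bigl(\Or^+(L)\to\Or(A_L)\bigr),
\]
and $\Gamma$ acts on it by conjugation through $G$. By (\textbf{b}), $\bar\tau$ commutes with the action of $G$ on $A_L$. So $g\mapsto\tau^{-1}g\tau g^{-1}$ is a $1$-cocycle of $G$ with values in $\mathcal K$. Let $X_\tau$ be the corresponding twist of $X$. Under the identification $\bar X_\tau=\bar X$, the Galois action on $T(X)\otimes\hat\Z$ is unchanged, while $g$ acts on $L$ as $\tau^{-1}g\tau$.

Let $g$ generate the image of $\Gamma_v$. The element $\tau_g^{-1}\tau$ lies in $\mathcal K$ and conjugates $\tau^{-1}g\tau$ to $g$. It therefore defines a $\Gamma_v$-invariant isomorphism $\bar X_\tau\to\bar X$. Hence $X_\tau$ is a companion of $X$.

Since $\mu(X)=\{\pm1\}$, a Hodge isometry $H^2(X_\tau)\to H^2(X_{\tau'})$ is, up to sign, the identity on $T(X)$. Such isometries correspond to the elements $\phi\in\Or(L)$ with $\bar\phi=1$. Equivariance means that $z=\tau'\phi\tau^{-1}$ commutes with $G$, and the condition $\bar\phi=1$ means that $\bar z=\bar\tau'\bar\tau^{-1}$. Now (1) follows from Lemma \ref{lem:torelli}. The same argument for the Mukai lattices, together with Proposition \ref{prop:crit}, gives (2).
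\end{proof}

\subsection{Picard number four: proof of Theorem \ref{thm:fail}(2)}

Let $L'$ be the odd lattice with orthogonal basis $h,e_1,e_2,e_3$, where $h^2=2$ and $e_i^2=-3$. Let
\[
L=\Bigl\{xh+\sum y_ie_i\ :\ y_1+y_2+y_3\text{ is even}\Bigr\}\cong\langle2\rangle\oplus A_3(-3)
\]
be its sublattice of vectors of even square. Let $G=\{1,g_1,g_2,g_3\}$, where $g_i$ fixes $h$ and $e_i$ and changes the sign of the other two basis vectors. We have
\[
A_L\cong\Z/2\Z\oplus\Z/4\Z\oplus(\Z/3\Z)^3,
\]
with respective generators $h/2$, $\ u=(e_1+e_2+e_3)/2$ and the three vectors $2e_i/3$. All squares in $L$ are congruent to $0$ or $2$ modulo $3$, so there are no $(-2)$-vectors. The group $G\times\{\pm1\}$ acts faithfully on $(\Z/3\Z)^3$. Thus (\textbf{a}) holds.

The vector $d_i=h+e_i$ has square $-1$, so the reflection
\[
\tau_i(z)=z+2(z\cdot d_i)\,d_i
\]
preserves $L'$, and hence $L$. It lies in $\Or^+(L)$ and commutes with $g_i$. The vectors $h/2$ and $2e_j/3$ pair integrally with $d_i$. Since $2L'\subset L$, their classes in $A_L$ are fixed by $\tau_i$. On the other hand, $u\cdot d_i=-3/2$ and $d_i\equiv2u\pmod L$, so
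\[
\tau_i(u)=u-3d_i\equiv-u\pmod L .
\]
Therefore $\bar\tau_1=\bar\tau_2=\bar\tau_3$, and $\tau=\tau_1$ satisfies (\textbf{b}).

An isometry $z$ of $U\oplus L$ commuting with $G$ preserves the eigenspaces of $G$, so $z(e_i)=\pm e_i$ for each $i$. If $\bar z=\bar\tau$, then the action on $(\Z/3\Z)^3$ shows that all three signs are positive. But then $z(u)=u$, whereas $\bar\tau(u)=-u\neq u$ in $A_L$. By Proposition \ref{prop:twist}, the companions $X$ and $X_\tau$ are not derived equivalent. \qed

\subsection{Proof of Theorem \ref{thm:many}}

Let $m$ be a product of $n$ distinct odd primes, and set
\[
L=\Z h\oplus M_1\oplus M_2\oplus M_3,\qquad h^2=4m^2,\qquad M_i=\langle-4\rangle^{\oplus2}.
\]
Let $G=\{1,g_1,g_2,g_3\}$, where $g_i$ is the identity on $L_i:=\Z h\oplus M_i$ and is $-1$ on the other two summands. All squares in $L$ are divisible by $4$, and $G\times\{\pm1\}$ acts faithfully on the $2$-part $(\Z/4\Z)^7$ of $A_L$. So (\textbf{a}) holds.

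For a set $S$ of prime divisors of $m$, let $\epsilon_S\in\Or(A_L)$ be $-1$ on the $p$-parts with $p\in S$ and the identity on all the other primary parts.

\begin{lemma}
For every $S$ and every $i$, the isometry $\epsilon_S$ is induced by an element of $\Or^+(L)$ commuting with $g_i$.
\end{lemma}
\begin{proof}
For $p\in S$, the binary lattice $M_i\otimes\Z_p$ is unimodular, so it contains a vector $u_p$ of square $1$. Let $\sigma_p\in\mathrm{SO}(L_i\otimes\Z_p)$ be the product of the reflections in $h$ and in $u_p$. Its spinor norm is trivial, since $h^2$ is a square, and it acts as $-1$ on the discriminant group. For the other primes dividing $2m$, set $\sigma_p=1$.

By Theorem \ref{thm:sa}, there is $\sigma\in\mathrm{SO}(L_i)$ of trivial spinor norm which acts as $\sigma_p$ on the $p$-part of $A_{L_i}$ for every $p\mid2m$. Having trivial spinor norm, $\sigma$ lies in the identity component of $\mathrm{SO}(L_i\otimes\R)$, so it preserves the positive cone. We extend it by the identity on $L_i^\perp$.
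\end{proof}

For each $S$, choose $\tau_S\in\Or^+(L)$ inducing $\epsilon_S$. It satisfies (\textbf{b}), so we obtain $2^n$ companions $X_{\tau_S}$.

An isometry of $L$ commuting with $G$ sends $h$ to $\pm h$, and hence acts as $\pm1$ on the summand $\Z/4m^2\Z$ of $A_L$. If $S\neq S'$, then $\epsilon_{S'}\epsilon_S^{-1}$ is the identity on the subgroup of order $4$ of this summand and is $-1$ on one of its odd primary parts. By Proposition \ref{prop:twist}(1), the $2^n$ surfaces are pairwise non-isomorphic.

By Theorem \ref{thm:nik}, every $\epsilon_S$ is induced by an isometry of $U\oplus\Z h$, extended by the identity on the $M_i$. This isometry commutes with $G$. By Proposition \ref{prop:twist}(2), all the surfaces are derived equivalent over $k$. \qed

\section{Bounds for the failure of the Hasse principle}

\subsection{Proof of Theorem \ref{thm:small}}

In view of Proposition \ref{prop:wang}, only the positive statements remain. Let $X$ and $Y$ be locally derived equivalent, of Picard number $\rho\leq3$. If $\rho=2$, assume that $k$ is not of Wang type. Write $I=I(X,Y)$ and $\mu=\mu(X)$.

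We call a Hodge isometry $\psi\colon\tH(X)\to\tH(Y)$ \emph{admissible} if $\psi(N(X)^\Gamma)=N(Y)^\Gamma$. Let $J\subset I$ be the set of restrictions of admissible isometries. If $J$ is not empty, it is an orbit of a subgroup of $\mu$. We call $\gamma\in\Gamma$ \emph{regular} if $N(X)^\gamma=N(X)^\Gamma$.

\begin{lemma}\label{lem:regular}
Regular elements exist, and each of them fixes a point of $J$. If $\rho=2$, they generate $\Gamma$.
\end{lemma}
\begin{proof}
The orthogonal complement of $\NS(X)^\Gamma$ in $\NS(X)$ is a negative definite lattice of rank at most $\rho-1\leq2$, without nonzero invariant vectors. If its rank is $0$, every element is regular. If its rank is $1$, the regular elements are those acting as $-1$; they form the complement of a subgroup of index $2$, and so generate $\Gamma$. If its rank is $2$, the image of $\Gamma$ is neither trivial nor generated by one reflection. It then contains a nontrivial rotation, and any lift of it is regular.

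Let $\gamma$ be regular, and let $\psi$ commute with $\gamma$, as in Lemma \ref{lem:local}. Then $\psi(N(X)^\Gamma)=N(Y)^\gamma\supset N(Y)^\Gamma$. These are primitive sublattices, and they have the same rank by the same lemma. So $\psi$ is admissible.
\end{proof}

\begin{lemma}\label{lem:fixed}
If $\Gamma$ fixes a point of $J$, then $X$ and $Y$ are derived equivalent.
\end{lemma}
\begin{proof}
Let $\psi$ be admissible, with equivariant restriction to $T(X)$. For $\gamma\in\Gamma$, the isometry $c=\psi^{-1}\gamma\psi\gamma^{-1}$ of $\tH(X)\otimes\hat\Z$ preserves $N(X)$ and is the identity on $T(X)$ and on $N(X)^\Gamma$. Hence it comes from a Hodge isometry of $H^2(X)$ fixing $T(X)$ and an ample class. By the Torelli theorem, $c$ is induced by a symplectic automorphism of finite order. Since $\rho<9$, we get $c=1$. Thus $\psi$ is equivariant and Proposition \ref{prop:crit} applies.
\end{proof}

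It remains to find a fixed point in $J$.

\medskip\noindent\textbf{Case $\rho=1$ or $3$:} the set $I$ has two elements. Every $\gamma\in\Gamma$ fixes one of them by Lemma \ref{lem:local}, and hence fixes both. As $J$ is not empty, we are done.

\medskip\noindent\textbf{Case $\rho=2$:} the order $n$ of $\mu$ satisfies $\varphi(n)\mid20$, so $16\nmid n$. Let $\mu=\prod_p\mu_{(p)}$ be the primary decomposition. Accordingly, $I=\prod_pI_p$ as a $\Gamma$-set, where $I_p$ is a torsor under $\mu_{(p)}$, and $J=\prod_pJ_p$. We must find a fixed point in each $J_p$.

We first show that $I_p$ has a fixed point. Let $\Delta$ be the image of $\Gamma$ in the permutation group of $I_p$. An element acting trivially on $\mu_{(p)}$ acts on $I_p$ by a translation, and this translation is trivial because it has a fixed point. Therefore $\Delta$ embeds in $\Aut(\mu_{(p)})$. If $\Delta$ is cyclic, a fixed point of a generator is fixed by $\Gamma$. Otherwise $p=2$, the group $\mu_{(2)}$ has order $8$, and $\Delta=\Gal(k(\sqrt{-1},\sqrt2)/k)$ has order $4$. Since $k$ is not of Wang type, there is a place $v$ such that none of $-1,2,-2$ is a square in $k_v$. Then $\Gamma_v$ surjects onto $\Delta$, and it has a fixed point by Lemma \ref{lem:local}(1).

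Using this fixed point as origin, we identify $I_p$ with $\mu_{(p)}$ and $J_p$ with a coset of a subgroup. If $J_p$ contains the origin, we are done. If it does not, then all its elements generate the same subgroup of the cyclic $p$-group $\mu_{(p)}$. They therefore have the same stabilizer in $\Gamma$. By Lemma \ref{lem:regular}, this stabilizer contains every regular element, and so it is $\Gamma$. \qed

\subsection{Counting definite lattices with a group action}

In this subsection, a definite lattice is a free abelian group of finite rank with a definite \emph{rational-valued} symmetric bilinear form. By Minkowski's bound for finite subgroups of $\mathrm{GL}_r(\Z)$, the order of its isometry group is bounded in terms of the rank.

\begin{lemma}\label{lem:proj}
Let $W$ be a definite lattice of rank $R$ and let $n\geq1$. There are at most $(2n\sqrt R+1)^{R(R+1)/2}$ subspaces $V\subset W_\Q$ whose orthogonal projector $\pi_V$ satisfies $n\pi_V(W)\subset W$.
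\end{lemma}
\begin{proof}
The self-adjoint endomorphisms of $W_\R$ form a Euclidean space of dimension $R(R+1)/2$ for the scalar product $\mathrm{tr}(AB)$. The squared distance between two distinct such endomorphisms which preserve $W$ is a positive integer, and $n\pi_V$ has length at most $n\sqrt R$. The open balls of radius $1/2$ centred at the points $n\pi_V$ are thus disjoint and lie in a ball of radius $n\sqrt R+1/2$. The bound follows by comparing volumes.
\end{proof}

If a finite group $G$ acts by isometries on a definite lattice $\Lambda$, we set $\Lambda_g=\Lambda\cap(\Lambda^g)^\perp$ for $g\in G$. Note that $x-gx\in\Lambda_g$ for every $x\in\Lambda$.

\begin{prop}\label{prop:count}
Let $G$ be a group of order $n$ and let $(W_g)_{g\in G}$ be definite lattices. Consider the definite $G$-lattices $\Lambda$ of rank at most $r$ such that $\Lambda^G=0$ and $\Lambda_g$ is isometric to $W_g$ for every $g$. Their number, up to $G$-equivariant isometry, is bounded in terms of $n$ and $r$ only.
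\end{prop}
\begin{proof}
We may assume that such a $\Lambda$ exists. Then the orthogonal sum $W$ of the $W_g$ is definite, of rank at most $nr$. Choose isometries $\Lambda_g\cong W_g$ and define
\[
\alpha\colon\Lambda\to W,\quad x\mapsto(x-gx)_g,\qquad\qquad
\beta\colon W\to\Lambda,\quad (y_g)_g\mapsto\sum_g(y_g-g^{-1}y_g).
\]
These maps are adjoint to each other. Since $\Lambda^G=0$, the element $\sum_gg$ kills $\Lambda$, so
\[
\beta\alpha=\sum_g(2-g-g^{-1})=2n .
\]
Hence $\alpha$ multiplies the bilinear form by $2n$, and $\alpha\beta=2n\pi_V$ for $V=\alpha(\Lambda)_\Q$. In particular, $2n\pi_V(W)\subset\alpha(\Lambda)\subset W$.

By Lemma \ref{lem:proj}, the number of possibilities for $V$ is bounded. Given $V$, the inclusions
\[
2n(W\cap V)\subset\alpha(\Lambda)\subset W\cap V
\]
leave a bounded number of possibilities for $\alpha(\Lambda)$, and hence for the isometry class of $\Lambda$. Finally, the number of homomorphisms $G\to\Or(\Lambda)$ is bounded, by Minkowski's bound.
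\end{proof}

\subsection{Proof of Theorem \ref{thm:bound}}

In this proof, \emph{bounded} means bounded by an absolute constant. Let $\mathcal S$ be the set of K3 surfaces over $k$ which are derived equivalent to $X$ over all but finitely many completions. By Lemma \ref{lem:local}, the action of $\Gamma$ on $\NS(Y)$ has the same kernel for all $Y\in\mathcal S$. Let $G$ be the quotient of $\Gamma$ by this kernel, and let $n$ be its order. By Minkowski's bound, $n$ and the order of $\mu=\mu(X)$ are bounded.

\medskip\noindent\textbf{Step 1: the transcendental lattice.} Let $\Gamma_0$ be the kernel of $\Gamma\to\Aut(\mu)$. For $Y\in\mathcal S$, an element of $\Gamma_0$ acts on $I(X,Y)$ by a translation with a fixed point, so it acts trivially. The torsor $I(X,Y)$ therefore defines a class in the group $H^1(\Gamma/\Gamma_0,\mu)$, whose order is bounded.

If $Y$ and $Y'$ give the same class, we can choose $t\in I(X,Y)$ and $t'\in I(X,Y')$ defining the same cocycle. Then $t't^{-1}\colon T(Y)\to T(Y')$ is equivariant. Thus $\mathcal S$ splits into a bounded number of subsets, in each of which all the transcendental lattices are equivariantly Hodge isometric.

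It suffices to treat one of these subsets, say $\mathcal S'$. We replace $X$ by a member of $\mathcal S'$, and we fix an equivariant Hodge isometry $T(Y)\cong T:=T(X)$ for every $Y\in\mathcal S'$.

\medskip\noindent\textbf{Step 2: the gluing data.} Let $\Lambda(Y)$ be the image of $P(Y)$ under the orthogonal projection to $\NS(Y)_\Q$. It is a negative definite $G$-lattice of rank at most $19$, with $\Lambda(Y)^G=0$. Since $T$ is primitive in $P(Y)$, there is a homomorphism $\theta_Y\colon\Lambda(Y)\to A_T$ such that
\[
P(Y)=\{(y,x)\in T^\vee\oplus\Lambda(Y)\ :\ y+T=\theta_Y(x)\}.
\]
A $G$-equivariant isometry $\Lambda(Y)\to\Lambda(Y')$ compatible with $\theta_Y$ and $\theta_{Y'}$, together with the identity of $T$, gives an equivariant Hodge isometry $P(Y)\cong P(Y')$. By Proposition \ref{prop:crit}, it is enough to bound the number of isomorphism classes of the pairs $(\Lambda(Y),\theta_Y)$.

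\medskip\noindent\textbf{Step 3: the local constraints.} Let $g\in G$. By Lemma \ref{lem:local}, there is a Hodge isometry $\psi\colon\tH(X)\to\tH(Y)$ commuting with a lift of $g$ to $\Gamma$. It maps $(N(X)^g)^\perp$ onto $(N(Y)^g)^\perp$. The latter lattice is the preimage of $\Lambda(Y)_g$ in $P(Y)$, and likewise for $X$. Hence $\psi$ induces an isometry $\psi_g\colon\Lambda(X)_g\to\Lambda(Y)_g$ such that
\begin{equation}\label{eq:glue}
\theta_Y\circ\psi_g=\bar\zeta_g\circ\theta_X\quad\text{on }\Lambda(X)_g,\qquad\text{where }\zeta_g=\psi|_T\in\mu .
\end{equation}

By Proposition \ref{prop:count}, applied with $W_g=\Lambda(X)_g$, the $G$-lattices $\Lambda(Y)$ fall into a bounded number of isomorphism classes. Fix one of them, represented by $\Lambda$, and regard the corresponding $\theta_Y$ as homomorphisms $\Lambda\to A_T$. By \eqref{eq:glue}, there are at most $|\mu|\cdot|\Or(\Lambda_g)|$ possibilities for the restriction of $\theta_Y$ to $\Lambda_g$, and this number is bounded.

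For $x\in\Lambda$ we have $nx=\sum_g(x-gx)$, so the sublattices $\Lambda_g$ generate a subgroup containing $n\Lambda$. Two homomorphisms with the same restrictions to all the $\Lambda_g$ therefore differ by a homomorphism $\Lambda/n\Lambda\to A_T$. As $A_T$ is generated by at most $21$ elements, there are at most $n^{19\cdot21}$ of these. So the number of pairs $(\Lambda(Y),\theta_Y)$ is bounded. \qed

\begin{rmk}
The surfaces of Theorem \ref{thm:many} all have the same lattice $P$, with its Hodge structure and Galois action. They differ only in the gluing of $P$ to $\NS^\Gamma=\Z h$. In the Mukai lattice the orthogonal complement of $P$ becomes $U\oplus\Z h$, and Theorem \ref{thm:nik} makes all these gluings equivalent. This is why Theorem \ref{thm:bound} has no analogue for isomorphism classes.
\end{rmk}

\end{document}
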